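\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\s}{{\mathbb S}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title{\bf One incoming wave determines an arbitrary penetrable polyhedron for the three-dimensional Maxwell equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study inverse scattering by a homogeneous dielectric body for the full Maxwell system. We prove that a polyhedron of given refractive index is uniquely determined by one electric far-field pattern. The polyhedron may be non-convex or disconnected, and may have cavities. The wavenumber, the dihedral angles and the incoming wave are arbitrary, and nothing is assumed about the regularity or the vanishing order of the fields. The proof also shows that a polyhedral vertex, convex or not, scatters every incoming electromagnetic wave.

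\vspace{.15in}\noindent{\bf Keywords}: Uniqueness, inverse medium scattering, Maxwell equations, single measurement, non-convex polyhedra, corner scattering.
\end{abstract}

\section{Introduction and main results}\label{sec:1}

Let a time-harmonic electromagnetic wave of wavenumber $\kappa>0$ illuminate a non-magnetic dielectric body occupying a bounded open set $D\subset\R^3$. The total electric field $E\in H_{loc}(\curl,\R^3)$ satisfies
\begin{equation}\label{eq:M}
\curl\curl E-\kappa^2qE=0,\qquad
q=\begin{cases}q_0&\mbox{in }D,\\ 1&\mbox{in }\R^3\setminus\overline D,\end{cases}
\end{equation}
with a constant $q_0>0$, $q_0\ne1$. Let $\nu$ be the unit normal of $\partial D$, and let the superscripts $+$ and $-$ refer to the outside and the inside. Then \eqref{eq:M} includes the interface conditions
\begin{equation}\label{eq:T}
\nu\times E^+=\nu\times E^-,\qquad \nu\cdot E^+=q_0\,\nu\cdot E^-,\qquad \curl E^+=\curl E^-\quad\mbox{on }\partial D.
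\end{equation}
An \emph{incoming wave} is any entire solution $E^{in}\not\equiv0$ of $\curl\curl E^{in}=\kappa^2E^{in}$, such as a plane wave or a Herglotz wave. The scattered field $E^{sc}=E-E^{in}$ obeys the Silver--M\"uller condition
\begin{equation}\label{eq:SM}
\lim_{|x|\to\infty}|x|\,\big(\curl E^{sc}\times\hat x-i\kappa E^{sc}\big)=0\quad\mbox{uniformly in }\hat x=x/|x|\in\s^2 .
\end{equation}
Hence $E^{sc}(x)=|x|^{-1}e^{i\kappa|x|}\{E^\infty(\hat x)+O(1/|x|)\}$, where the analytic function $E^\infty$ is the electric \emph{far-field pattern}. We ask whether one such pattern determines $D$.

By a \emph{polyhedral cone} we mean $\emptyset$, $\R^3$, or an open cone $K$ such that $K\cap\s^2$ is one of the two regions bounded by a simple closed curve made of finitely many great-circle arcs. The corners of the curve generate the \emph{edges} of $K$, and the arcs between them generate its \emph{faces}. The apex is a \emph{vertex} if $K$ has two non-parallel edges. A \emph{polyhedron} is a bounded open set which near each point $x$ coincides with $x+K$ for some polyhedral cone $K$. This class contains all Lipschitz polyhedra, with any number of components, handles and cavities. Our main result is the following.

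\begin{theorem}\label{TH}
Let $D,\tilde D\subset\R^3$ be polyhedra with the same refractive index $q_0$. If their far-field patterns coincide on a non-empty open subset of $\s^2$ for one wavenumber and one incoming wave, then $D=\tilde D$.
\end{theorem}

The proof yields two further statements. The first concerns all vertices, including those that cannot be reached from infinity.

\begin{corollary}\label{Cor1}
Let $D$ be a polyhedron. For every incoming wave and every vertex $O$ of $D$, neither $E^+$ nor $E^-$ extends analytically to a neighbourhood of $O$.
\end{corollary}

The second requires the scatterer to be polyhedral near one point only.

\begin{corollary}\label{Cor2}
Let $q\in L^\infty(\R^3)$ be equal to $1$ in a connected open set $G$ with bounded complement. Suppose that, near some point $O$, we have $G=\R^3\setminus(O+\overline K)$ and $q=q_0$ in $O+K$, where $K$ is a polyhedral cone with a vertex. Then $E^\infty\not\equiv0$ for every incoming wave and every corresponding solution of the scattering problem.
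\end{corollary}

For impenetrable polyhedra, uniqueness with one wave follows from reflection principles; see \cite{AR} for sound-soft and \cite{Liu} for perfectly conducting obstacles. For penetrable media the available tool is corner scattering. It was discovered for the scalar Helmholtz equation in \cite{BPS} and developed in \cite{PSV,EH15,HSV,EH18}. In particular, Elschner and Hu \cite{EH18} proved that one acoustic far-field pattern determines a \emph{convex} penetrable polyhedron. Operators in divergence form were treated in \cite{CX} under admissibility conditions, and free boundary methods were introduced in \cite{CV,SS}. The recent paper \cite{RX} studies corners made of two sectors and recovers convex hulls of polygons.

Less is known for the Maxwell system. Liu and Xiao \cite{LX} showed that a right corner scatters all waves outside an exceptional class. Bl{\aa}sten, Liu and Xiao \cite{BLX} considered convex corners at which the fields are H\"older continuous and do not vanish. These hypotheses concern the unknown total field, which may well be unbounded at a dielectric edge \cite{CDN}. Hu, Li and Zou \cite{HLZ} obtained uniqueness without such hypotheses for infinite rectangular cylinders in TE polarization, and posed the three-dimensional case as an open problem. Theorem \ref{TH} solves it for all polyhedra. We know of no earlier unconditional result in three dimensions, even for cuboids. The methods are compared in Remark \ref{Rem}.

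\begin{remark}\label{UC}
For polyhedra the problem \eqref{eq:M}, \eqref{eq:SM} is uniquely solvable; see \cite{Monk}. Unique continuation in connected open sets is elementary here. Solutions are analytic off $\partial D$. A solution vanishing on one side of a face solves a constant-coefficient system across that face, and so vanishes on the other side. Finally, the edges do not disconnect any open set.
\end{remark}

In Section \ref{sec:2} we deduce the main results from a local statement, Lemma \ref{Lem:main}. Section \ref{sec:3} is devoted to its proof.

\section{Proofs of the main results}\label{sec:2}

For a polyhedral cone $K$, let $q_K$ be equal to $q_0$ in $K$ and to $1$ elsewhere.

\begin{lemma}\label{Lem:main}
Let $B$ be a ball centred at the origin, and let $E\in H(\curl,B)$ satisfy $\curl\curl E=\kappa^2q_KE$ in $B$. Then $E\equiv0$ in each of the following cases.
\begin{itemize}
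\item[(a)] The origin is a vertex of $K$, and $E^+$ or $E^-$ extends analytically to a neighbourhood of it.
\item[(b)] There are a polyhedral cone $\tilde K\ne K$ and a solution $\tilde E\in H(\curl,B)$ for the coefficient $q_{\tilde K}$ such that the closed convex hull $\Gamma$ of $K\triangle\tilde K$ contains no line and $E=\tilde E$ in $B\setminus\Gamma$.
\end{itemize}
\end{lemma}

In (b) only the symmetric difference is restricted. The cones themselves are arbitrary, and both fields may be singular.

\begin{proof}[Proof of Theorem \ref{TH}]
Suppose that $D\neq\tilde D$, and let $S$ be the closed convex hull of $D\triangle\tilde D$. This is a convex polytope. By analyticity and Rellich's lemma \cite{CK}, the total fields $E$ and $\tilde E$ agree near infinity. They solve the same equation in the connected set $\R^3\setminus S$, so they agree there by Remark \ref{UC}.

Move the origin to an extreme point of $S$. In a small ball $B$, the sets $D$ and $\tilde D$ coincide with cones $K\ne\tilde K$. The cone $\Gamma$ lies in the tangent cone of $S$ and therefore contains no line. Unique continuation gives $E=\tilde E$ in $B\setminus\Gamma$. By Lemma \ref{Lem:main}(b), $E$ vanishes in $B$, and hence in $\R^3$. Thus $E^{in}=-E^{sc}$ is both entire and radiating. This forces $E^{in}\equiv0$, a contradiction.
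\end{proof}

\begin{proof}[Proof of Corollaries \ref{Cor1} and \ref{Cor2}]
An analytic extension as in Corollary \ref{Cor1} would give $E\equiv0$ by Lemma \ref{Lem:main}(a), which we have just excluded. If $E^\infty\equiv0$ in Corollary \ref{Cor2}, then $E=E^{in}$ in $G$. By Lemma \ref{Lem:main}(a), $E^{in}$ vanishes on an open set, which is impossible.
\end{proof}

\begin{remark}\label{Rem}
The usual argument, which goes back to \cite{FI} in the conductivity problem, looks for a corner of one scatterer lying outside the other. One of the fields is then analytic, and one can use power series \cite{EH15,HLZ} or complex geometrical optics solutions \cite{HSV,LX}. Two non-convex polyhedra need not have such a corner. We therefore work with the full singular expansions of Kondrat'ev \cite{Ko} and Costabel, Dauge and Nicaise \cite{CDN}, first at the apex and then along an edge.

Two observations drive the proof. Modulo power series, differentiation along an edge is invertible, and this turns the comparison of two wedges into linear algebra over a field (Lemma \ref{Lem:two}). Moreover, at an edge without singularity, the moment of the jump of $\curl E$ about the edge is to leading order a biharmonic polynomial with zero Cauchy data on both faces (Lemma \ref{Lem:reg}).
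\end{remark}

\section{Proof of Lemma \ref{Lem:main}}\label{sec:3}

We write $q=q_K$ and $H=\curl E$. All coefficients are real, so we may take the fields to be real. Replacing $(\kappa^2,q)$ by $(\kappa^2q_0,q/q_0)$ exchanges the two media; we use this freely.

In $\R^n$, $n=2,3$, a \emph{term of degree $s$} is a finite sum $|x|^s\sum_l(\log|x|)^lF_l(x/|x|)$ with $F_l\in L^2(\s^{n-1})$. A function has an \emph{expansion of order $\sigma$} if it is a finite sum of terms plus a remainder $F'$ such that $|x|^{-\sigma-n/2}F'$ is square integrable near $0$. We use Kondrat'ev's theorem in the following form (see \cite{Ko}, and \cite{CDN} for interfaces). It is obtained by expanding in eigenfunctions on the sphere.
\begin{itemize}
\item[(K)] Let $a>0$ be piecewise constant and homogeneous of degree $0$. Let $\mu_j(\mu_j+n-2)$, $\mu_j\ge0$, be the eigenvalues of the self-adjoint operator $-a^{-1}\divv_{\s}(a\nabla_{\s})$ on $\s^{n-1}$. Suppose that $\divv(a\nabla\phi)=\divv A+g$ near $0$, with $\phi\in H^1$ and $A,g\in L^2$. If $A$ and $|x|g$ have expansions of order $\sigma$, then $\nabla\phi$ has an expansion of every smaller order. Its degrees are among those of $A$ and $|x|g$ and the numbers $\mu_j-1$. The terms and the remainder depend linearly and continuously on $\phi$ and on the expansions of the data.
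\end{itemize}

\begin{lemma}\label{Lem:vertex}
The fields have expansions $E\sim\sum_sE^s$, $H\sim\sum_sH^s$ of every order at the origin, with real degrees $s>-3/2$ tending to infinity. In $\R^3$ the terms satisfy
\begin{equation}\label{eq:terms}
\curl E^s=H^{s-1},\quad\divv(qE^s)=0,\qquad \curl H^s=\kappa^2qE^{s-1},\quad\divv H^s=0 .
\end{equation}
If all $E^s$ vanish, then $E\equiv0$.
\end{lemma}

\begin{proof}
Let $\mathcal PF(x)=-x\times\int_0^1tF(tx)\,dt$ and $\|F\|_\tau=\|\,|x|^{-\tau}F\|_{L^2(B_\delta)}$, where $B_\delta$ is a small ball. Then $\curl\mathcal PF=F$ if $\divv F=0$, and
\begin{equation}\label{eq:P}
\|\mathcal PF\|_{\tau+1}\le(\tau+\tfrac12)^{-1}\|F\|_\tau,\qquad\tau\geq0 .
\end{equation}
Hence $E=\nabla\phi+A$ with $A=\mathcal PH$ and $\divv(q\nabla\phi)=-\divv(qA)$. Likewise $H=\nabla\psi+A'$ with $A'=\kappa^2\mathcal P(qE)$ and $\Delta\psi=-\divv A'$. The operator $\mathcal P$ raises degrees and orders by one. Repeated use of (K) thus gives the expansions, and \eqref{eq:terms} follows by comparing degrees.

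Suppose that all $E^s$, and so all $H^s$, vanish. After subtracting a constant from $\phi$, all the weighted norms below are finite. Put $t=\log|x|$, and expand $\phi=\sum\phi_j(t)Y_j$ in the orthonormal eigenfunctions from (K). Since $x\cdot A=0$, the functions $u_j^+=\phi_j'+(\mu_j+1)\phi_j$ and $u_j^-=\phi_j'-\mu_j\phi_j$ satisfy
\[
(\partial_t-\mu_j)u_j^+=(\partial_t+\mu_j+1)u_j^-=g_j:=e^t\int_{\s^2}qA\cdot\nabla_{\s}Y_j .
\]
Moreover
\[
\sum_j\frac{|g_j|^2}{(\mu_j+1)^2}\le Ce^{2t}\|A\|^2_{L^2(\s^2)},\qquad e^{2t}\|\nabla\phi\|^2_{L^2(\s^2)}\le C\sum_{j,\pm}|u_j^\pm|^2 .
\]
The integral operator with kernel $e^{(t+t')/2-|\tau-\mu||t-t'|}$ on $L^2(-\infty,\log\delta)$ has norm at most $\delta\min(1,2/|\tau-\mu|)$. So, for real $\mu$ and rapidly decaying $u$ supported in $t<\log\delta$,
\[
\|e^{(1/2-\tau)t}u\|_{L^2}\le\delta\min(1,2/|\tau-\mu|)\,\|e^{(-1/2-\tau)t}(\partial_t-\mu)u\|_{L^2}.
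\]
We apply this to $u_j^\pm$ times a cut-off function equal to $1$ on $B_{\delta/2}$. For $\tau\ge1$ and $\mu\in\{\mu_j,-\mu_j-1\}$ we have $(\mu_j+1)\min(1,2/|\tau-\mu|)\le C\tau$. Therefore
\[
\|\nabla\phi\|_\tau\le C\delta\tau\|A\|_{\tau+1}+C'(\delta/2)^{-\tau},
\]
where $C$ is independent of $\delta$ and $\tau$, and $C'$ is independent of $\tau$. By \eqref{eq:P}, $\|E\|_\tau\le C\delta\|H\|_\tau+C'(\delta/2)^{-\tau}$. The same holds with $E$ and $H$ interchanged. Fixing $\delta$ small and letting $\tau\to\infty$, we get $E=0$ in $B_{\delta/2}$, and hence in $B$.
\end{proof}

By \eqref{eq:terms}, each term is polyharmonic on both sides of $\partial K$. Its two restrictions extend analytically across every open face. Indeed, by induction on $s$ we may subtract a piecewise analytic solution of \eqref{eq:terms} provided by the Cauchy--Kovalevskaya theorem. What remains is the gradient of a solution of $\divv(a\nabla\phi)=0$, $a\in\{1,q\}$, and extends by reflection.

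We call an edge \emph{regular} if both restrictions of every term extend analytically to a neighbourhood of each point of the open edge. We shall prove that the hypotheses of Lemma \ref{Lem:main} produce two non-parallel regular edges, and that this forces $E\equiv0$.

\medskip
To expand the terms along an edge $e$, let $e$ be the positive $x_3$-axis and put
\[
z=x_1+ix_2=re^{i\theta},\qquad\zeta=\partial/\partial x_3 .
\]
Near $e$ the cone is a wedge $W=\{\alpha<\theta<\beta\}$ with opening $\omega=\beta-\alpha\ne\pi$ and bisector $c=(\alpha+\beta)/2$. An integer $N\ge0$ is \emph{resonant} if $N\omega\in\pi\Z$. The least positive resonant integer $m\in\{2,3,\dots,\infty\}$ is the \emph{order} of the edge. A number $\lambda>0$ is an \emph{exponent} if $(qf')'+\lambda^2qf=0$ has a $2\pi$-periodic solution $f\neq0$. Separating solutions that are even and odd about $c$, one finds the equation
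\begin{equation}\label{eq:exp}
\sin\pi\lambda=\pm\frac{q_0-1}{q_0+1}\,\sin\lambda\vartheta,\qquad\vartheta:=\pi-\omega,
\end{equation}
with the sign $+$ in the even case. We need three facts.
\begin{itemize}
\item[(E1)] If $\lambda\notin\Z$ is an exponent, then $f$ is unique up to a factor and is even or odd about $c$. By \eqref{eq:exp}, $\sin2\pi\lambda\neq0$ and $\lambda\omega\notin\pi\Z$. In particular $f(\alpha)=\pm f(\beta)\ne0$.
\item[(E2)] An integer $N\ge1$ is an exponent exactly when it is resonant. The eigenfunctions are then spanned by $\cos N(\theta-\alpha)$ and $q^{-1}\sin N(\theta-\alpha)$.
\item[(E3)] Let a term $\phi$ solve $\divv(q\nabla\phi)=0$ near $e$. If its component along an eigenfunction $f$ vanishes to infinite order at $r=0$, then this component is zero. Indeed, the coefficient of its highest power of $\log|x|$ solves Legendre's equation. The same holds with $q$ replaced by $1$.
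\end{itemize}

Write $F_T=(F_1,F_2)$, $F_T^\perp=(-F_2,F_1)$ and $\rot F_T=\partial_1F_2-\partial_2F_1$. In a cross-section Maxwell's equations read
\begin{equation}\label{eq:cross}
\begin{aligned}
\rot E_T&=H_3,&\divv(qE_T)&=-\zeta qE_3,&\nabla_TE_3&=\zeta E_T+H_T^\perp,\\
\rot H_T&=\kappa^2qE_3,&\divv H_T&=-\zeta H_3,&\nabla_TH_3&=\zeta H_T+\kappa^2qE_T^\perp .
\end{aligned}
\end{equation}
By difference quotients and induction on $s$, each $E^s$ and $H^s$ is a smooth function of $x_3>0$ with values in $L^2$ of a small disc. We can therefore repeat the first part of the proof of Lemma \ref{Lem:vertex} with $n=2$, treating $x_3$ as a parameter and the expressions containing $\zeta$ as sources. This expands each term, to every order, in functions $r^\mu(\log r)^lf(\theta)$. By homogeneity their coefficients have the form $x_3^{s-\mu}p(\log x_3)$ with a polynomial $p$.

We say that the parts of $E_3,H_3$ of degree $\lambda$ in $r$, and the parts of $E_T,H_T$ of degree $\lambda-1$, form the \emph{level} $\lambda\ge0$. At level $0$ we have $E_T=H_T=0$, by square integrability. By \eqref{eq:cross}, level $\lambda$ is determined by level $\lambda-2$ up to the contributions of finitely many eigenfunctions. So the levels form a discrete set, and each level involves a finite-dimensional space of functions of $(r,\theta)$ that does not depend on $s$.

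Summing over $s$, we obtain a formal solution $U$ of \eqref{eq:cross}, the \emph{edge expansion}. Its coefficients lie in the $\R[\zeta]$-module $\mathcal N$ of formal series $\sum x_3^\mu p_\mu(\log x_3)$ with real $\mu\to+\infty$. Formal solutions make sense with coefficients in any $\R[\zeta]$-module. They split according to the class of the levels modulo $2$, and the operator $L=\partial/\partial(\log r)$ maps formal solutions to formal solutions. At the lowest level $\lambda$ of a formal solution, if $\lambda>0$, we have $E_T=\nabla_T(r^\lambda f)$ with $f$ zero or an eigenfunction, and $H_T$ is the gradient of a harmonic polynomial. Logarithms are excluded there by self-adjointness.

\begin{lemma}\label{Lem:crit}
(a) An edge is regular as soon as the restrictions of all terms to one side extend analytically across it.

(b) Suppose that all coefficients of the edge expansion at $e$ lie in $\R[[x_3]]$. Then every edge not parallel to $e$ is regular. If $e$ itself is regular, then all terms are polynomials on both sides, so that all edges are regular.
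\end{lemma}

\begin{proof}
(a) We argue by induction on $s$. On the other side, the curl and the divergence of a term extend analytically. So does its trace on an adjacent face, by \eqref{eq:T}. The Cauchy--Kovalevskaya theorem, applied on the plane of that face, gives the extension.

(b) The coefficients of $E^s$ and $H^s$ are polynomials of degree at most $s+1$. So $\zeta^nE^s$ and $\zeta^nH^s$ vanish to infinite order at $e$ for large $n$. Assume inductively that $\zeta^nH^{s-1}=0$. Then $\zeta^{n+1}E^s=\nabla\phi$ with $\phi=\zeta^nE^s_3$, and $\phi=0$ by (E3). The argument for $H^s$ is the same. Thus every term is a polynomial in $x_3$ near $e$.

Being polyharmonic, the term is on each side a finite sum of functions $x_3^jr^\mu(\log r)^lf(\theta)$ in which $f$ solves an ordinary differential equation with constant coefficients. It therefore continues analytically along every path avoiding the $x_3$-axis. This proves the first claim. If $e$ is regular, the finite sum is a Taylor series, hence a polynomial.
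\end{proof}

Next we compute the first two levels of a formal solution with levels in $N+2\N_0$ and lowest level $N\in\N_0$. Outside $W$, level $N$ has the form
\begin{equation}\label{eq:ab}
\begin{aligned}
E_T&=\nabla_T\re(az^N),&E_3&=\re\big((\zeta a+b)z^N\big),\\
H_T&=-\nabla_T\im(bz^N),&H_3&=\im\big((\kappa^2qa-\zeta b)z^N\big),
\end{aligned}
\end{equation}
where $(a,b)\ne(0,0)$ belongs to the complexified module of coefficients. For $N=0$ we take $a$ imaginary and $b$ real. By (E2), $a=0$ unless $N$ is resonant. Inside $W$ the same formulas hold with $a$ replaced by
\[
a^-=a_*+(a-a_*)/q_0,\qquad\mbox{where }\ a_*=\tfrac12(a+e^{-2iN\alpha}\bar a).
\]
Put $I_n=\int_\alpha^\beta e^{-2in\theta}d\theta$. Since $|\sin n\omega|<n|\sin\omega|$, we have $|I_n|<|I_1|$ for $n\ge2$.

\begin{lemma}\label{Lem:second}
(a) The coefficient of $z^{N+1}\log r$ in $H_1-iH_2$ is
\[
\frac{\kappa^2(q_0-1)}{4\pi i}\big[\,bI_1+(\bar b+2\zeta\bar a_*)I_{N+1}\big].
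\]
(b) Suppose that level $N+2$ contains no logarithm of $r$. Then $N$ is resonant, $(N+2)b=-2\zeta a_*$, $a\ne0$ and $\cos\omega\ne0$. In coordinates with $\sin N\alpha=0$, the coefficient of $z^{N+1}$ in $E_1^+-iE_2^+$ is
\begin{equation}\label{eq:gamma}
\frac{\kappa^2}{2(N+1)}\cdot\frac{i(N+2)\im a-q_0N\re a}{e^{2i\alpha}+e^{2i\beta}} .
\end{equation}
In particular, an edge of order $2$ is not regular unless $E\equiv0$.
\end{lemma}

\begin{proof}
(a) We use the identity $2\partial_{\bar z}(F_1-iF_2)=\divv F_T-i\rot F_T$. At level $N+2$ it gives $2\partial_{\bar z}(H_1-iH_2)=-\zeta H_3-i\kappa^2qE_3$. As $q_0a^--a=(q_0-1)a_*$, the right-hand side is a polynomial of degree $N$ plus
\[
-i\kappa^2(q_0-1)\big(\zeta\,\overline{a_*z^N}+\re(bz^N)\big)\mathbf 1_W .
\]
Since $2\partial_{\bar z}(z^{N+1}\log r)=r^Ne^{i(N+2)\theta}$, the claim follows by taking the Fourier coefficient of index $N+2$.

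(b) The bracket in (a) vanishes. If $N$ were not resonant, this would give $a=b=0$. So $N$ is resonant and $I_{N+1}=e^{-2iN\alpha}I_1/(N+1)$. Solving for $b$ yields $(N+2)b=-2\zeta a_*$, whence $a\ne0$.

Let $\sin N\alpha=0$, so that $a_*=\re a$ and $b$ are real. At level $N+2$ the fields $E_T^\pm$ are polynomials, since their $\partial_{\bar z}$-derivatives are polynomials and they are homogeneous. Put $u=E^--E^+$ and $d=q_0E^--E^+$. By \eqref{eq:cross} and \eqref{eq:ab},
\begin{align*}
\divv u_T&=*\,\im z^N,&\rot u_T&=\kappa^2(q_0-1)\re a\,\im z^N,\\
\divv d_T&=*\,\re z^N,&\rot d_T&=\kappa^2(q_0-1)\im a\,\re z^N+*\,\im z^N,
\end{align*}
where the stars denote real coefficients. Now let $F_T$ be any homogeneous polynomial field with $\divv F_T-i\rot F_T=A\re z^N+A'\im z^N$, and let $\gamma_F$ be the coefficient of $z^{N+1}$ in $F_1-iF_2$. On the faces $z^N$ is real, and integration in $\bar z$ gives
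\[
\frac{F_r-iF_\theta}{rz^N}=\gamma_Fe^{2i\theta}+\frac{(N+2)A-iNA'}{4(N+1)},\qquad\theta=\alpha,\beta .
\]
The conditions $u_r=d_\theta=0$ on both faces thus become
\[
\re(\gamma_ue^{2i\theta})=\frac{\kappa^2(q_0-1)N}{4(N+1)}\re a,\qquad
\im(\gamma_de^{2i\theta})=\frac{\kappa^2(q_0-1)(N+2)}{4(N+1)}\im a .
\]
If $\cos\omega=0$, then $e^{2i\beta}=-e^{2i\alpha}$ and we get $a=0$, a contradiction. Otherwise these equations determine $\gamma_u$ and $\gamma_d$, and \eqref{eq:gamma} follows from $(q_0-1)E^+=d-q_0u$.
\end{proof}

The next lemma handles an edge shared by the two cones.

\begin{lemma}\label{Lem:two}
Let $e$ be an edge of both $K$ and $\tilde K$, with wedges $W\ne\tilde W$. Suppose that the coefficients $q,\tilde q$ and the edge expansions $U,\tilde U$ agree outside a closed sector $\Sigma$ of opening less than $\pi$. Then all coefficients of $U$ and $\tilde U$ lie in $\R[[x_3]]$.
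\end{lemma}

\begin{proof}
After exchanging the media or reversing the orientation if necessary, we are in one of two configurations:
\[
\mbox{(I)}\ \ W\cup\tilde W\subset\Sigma;\qquad\qquad\mbox{(II)}\ \ \alpha=\tilde\alpha\notin\Sigma\ \mbox{ and }\ \beta,\tilde\beta\in\Sigma .
\]
Distinct directions $\theta\in\Sigma$ give distinct numbers $e^{2i\theta}$. We call two formal solutions \emph{matching} if they agree outside $\Sigma$. Their outer parts are then given by the same formulas, and they have the same lowest level.

On $\mathcal N/\R[[x_3]]$ the operator $\zeta$ is bijective, and its inverse raises degrees. Every non-zero polynomial in $\zeta$ is thus invertible there, by a Neumann series. So the quotient is a vector space over the field $\R(\zeta)$. If some coefficient is non-zero in the quotient, a suitable linear functional yields a non-zero matching pair with coefficients in $\R(\zeta)$.

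\medskip
{\bf Step 1}: Non-integer levels.

We work modulo $\R[[x_3]]$ and keep only non-integer levels. Let $s$ be least such that $E^s$ or $\tilde E^s$ is non-zero. Since the Laplacian has only integer exponents, \eqref{eq:terms} gives $H^{s-1}=\tilde H^{s-1}=0$. Hence $E^s=\nabla\phi$ with $\phi=\zeta^{-1}E_3^s$ and $\divv(q\nabla\phi)=0$, and similarly for $\tilde E^s$. We pass to coefficients in $\R(\zeta)$ and to one class modulo $2$. Separation of variables gives
\[
\phi=\sum_{n\ge0}\zeta^{-\lambda}J_{\lambda_n}(\zeta r)f_n(\theta),\qquad
\tilde\phi=\sum_{n\ge0}\zeta^{-\lambda}J_{\lambda_n}(\zeta r)\tilde f_n(\theta),\qquad\lambda_n=\lambda+2n,
\]
where $J_\mu$ is the Bessel series. Here $f_n$ and $\tilde f_n$ are either both zero, or eigenfunctions with exponent $\lambda_n$ that agree outside $\Sigma$. We may take $f_0\ne0$ independent of $\zeta$.

The measures $\varrho_n=q'f_n-\tilde q'\tilde f_n$ are carried by the faces lying in $\Sigma$, and $\varrho_0\ne0$ by (E1). The field $h=H^{s+1}-\tilde H^{s+1}$ vanishes outside $\Sigma$ and satisfies $-\Delta h=\kappa^2(\nabla q\times\nabla\phi-\nabla\tilde q\times\nabla\tilde\phi)$. The recurrence $J_{\mu-1}(t)+J_{\mu+1}(t)=2\mu J_\mu(t)/t$ gives
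\[
-\Delta(h_1\pm ih_2)=\frac{\kappa^2\zeta^{1-\lambda}}{r}\,e^{\pm i\theta}\sum_nJ_{\lambda_n}(\zeta r)\varrho_n
=\frac{2\kappa^2\zeta^{-\lambda}}{r^2}\,e^{\pm i\theta}\sum_n(\lambda_n+1)J_{\lambda_n+1}(\zeta r)\,S_n,
\]
where $S_n=\sum_{l\le n}(-1)^{n-l}\varrho_l$. Hence $h_1\pm ih_2=\sum\zeta^{-\lambda}J_{\lambda_n+1}(\zeta r)g^\pm_n(\theta)$, and $(g_n^\pm)''+(\lambda_n+1)^2g^\pm_n$ is a non-zero multiple of $e^{\pm i\theta}S_n$. As $g_n^\pm$ is supported in $\Sigma$, we obtain
\begin{equation}\label{eq:mom}
\hat S_n(\pm\lambda_n)=\hat S_n(\pm\lambda_{n+1})=0,\qquad\mbox{where }\ \hat S(\mu)=\int_\Sigma e^{i\mu\theta}\,dS .
\end{equation}
By Vandermonde's determinant, a non-zero measure on $k$ points of $\Sigma$ cannot have $\hat S(\lambda_n)=0$ for $k$ consecutive $n$. This excludes (II). In (I), the outer part of $f_0$ is even or odd about both $c+\pi$ and $\tilde c+\pi$, so
\begin{equation}\label{eq:cc}
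2\lambda(c-\tilde c)\in\pi\Z .
\end{equation}
If $c=\tilde c$, we symmetrize, so that all $f_n$ have the same parity as $f_0$.

Suppose that $f_1\ne0$. The transform of $q'f_0$ is a multiple of $e^{i\mu c}\sin(\mu\omega/2)$ or of $e^{i\mu c}\cos(\mu\omega/2)$. By (E1) it does not vanish at $\mu=\lambda$ or $\mu=\lambda+2$, and the ratio of these two values is a real multiple of $e^{2ic}$. By \eqref{eq:mom} the ratio is the same for $\tilde W$, so $2(c-\tilde c)\in\pi\Z$. Since $|c-\tilde c|<\pi$ and $\lambda\notin\Z$, \eqref{eq:cc} forces $c=\tilde c$. Now \eqref{eq:exp} gives
\[
\sin\lambda\vartheta=\sin(\lambda+2)\vartheta=\sin\lambda\tilde\vartheta=\sin(\lambda+2)\tilde\vartheta .
\]
Therefore $\cos(\lambda+1)\vartheta=\cos(\lambda+1)\tilde\vartheta=0$ and $|\cos\vartheta|=|\cos\tilde\vartheta|$. As $\vartheta\ne\tilde\vartheta$, we get $\vartheta+\tilde\vartheta=\pi$. Then $(\lambda+1)\pi\in\pi\Z$, a contradiction.

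Suppose that $f_1=0$. Then $\hat\varrho_0$ vanishes at $\pm\lambda_0,\pm\lambda_1,\pm\lambda_2$. So $\varrho_0$ has four non-zero masses $w_j$, at the four faces $\theta_j$. Both vectors $(w_je^{\pm i\lambda_1\theta_j})_j$ lie in the one-dimensional kernel of the $3\times4$ matrix $(e^{2in\theta_j})_{|n|\le1}$. Hence
\begin{equation}\label{eq:four}
(\lambda+2)(\theta_j-\theta_l)\in\pi\Z\quad\mbox{for all }j,l .
\end{equation}
Also $f_2\ne0$, since otherwise $\hat\varrho_0(\lambda_3)=0$ as well. By \eqref{eq:exp} and \eqref{eq:four},
\[
0=\sin^2(\lambda+4)\vartheta-\sin^2\lambda\vartheta=\sin\big(2(\lambda+2)\vartheta\big)\sin4\vartheta=\sin2\pi\lambda\,\sin4\vartheta .
\]
Thus $4\omega\in\pi\Z$. As $(\lambda+2)\omega\in\pi\Z$ and $\lambda\notin\Z$, this leaves $\omega=3\pi/4$. Likewise $\tilde\omega=3\pi/4$, so that $0<|c-\tilde c|=|\alpha-\tilde\alpha|<\pi/4$. But \eqref{eq:cc} and \eqref{eq:four} give $4(c-\tilde c)\in\pi\Z$, a contradiction.

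\medskip
{\bf Step 2}: Integer levels produce infinitely many logarithms.

It remains to exclude a non-zero matching pair over $\R(\zeta)$ with levels in $N+2\N_0$ and lowest level $N\in\N_0$. Its two members have the same $(a,b)$.

Suppose that level $N+2$ has no logarithm. Lemma \ref{Lem:second}(b) gives $a\ne0$ and $\zeta a_*=\zeta\tilde a_*$, so $e^{2iN\alpha}=e^{2iN\tilde\alpha}$. Thus \eqref{eq:gamma} applies to both wedges in the same coordinates, and $e^{2i\alpha}+e^{2i\beta}=e^{2i\tilde\alpha}+e^{2i\tilde\beta}\ne0$. The wedges are then bounded by the same two planes, which is impossible in (I) and in (II).

So $L$ maps our pair to a matching pair with lowest level $N+2$. By iteration, \emph{every large $N$ of the given parity is the lowest level of a matching pair.}

\medskip
{\bf Step 3}: Infinitely many of these $N$ are non-resonant for $W$ or for $\tilde W$.

For such $N$ we have $a=0$ and $b\ne0$, and Lemma \ref{Lem:second}(a) gives $|I_1-\tilde I_1|=|I_{N+1}-\tilde I_{N+1}|$. Letting $N\to\infty$, we find $I_1=\tilde I_1$, and then $I_{N+1}=\tilde I_{N+1}$. This excludes (II). In (I) we have $I_1=e^{-2ic}\sin\omega$, so $c=\tilde c$ and $\tilde\omega=\pi-\omega\neq\omega$. (The same exceptional configuration appears for scalar sources in \cite{RX}.) The two wedges now have the same resonant integers. We take $c=0$, so that
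\[
\tilde\beta=\alpha+\pi/2,\qquad\tilde\alpha=\beta-\pi/2 .
\]
We may start from a pair that is even or odd under $x_2\mapsto-x_2$. Then $b$ is real for all $N$, or imaginary for all $N$.

If the levels are odd, we choose $N$ and $N+2$ both non-resonant. The equalities $I_{N+1}=\tilde I_{N+1}$ and $I_{N+3}=\tilde I_{N+3}$ read $\sin(N+1)\omega=\sin(N+3)\omega=0$. This contradicts $\sin2\omega\ne0$.

Let the levels be even, let $N$ be non-resonant, and put $M=N+2$. Define a polynomial field $Y$ by $Y_1-iY_2=-\zeta\,\overline{bz^{N+1}}/(2N+2)$. By \eqref{eq:cross}, at level $M$ we have
\begin{equation}\label{eq:Y}
E_T=Y+\nabla_T\phi,\qquad\divv(q\nabla_T\phi)=-r^{-1}q'Y_\theta,\qquad Y_\theta=-\frac{\zeta r^{N+1}}{2N+2}\im(be^{iN\theta}).
\end{equation}
If $4\omega\notin\pi\Z$, we can choose $M$ non-resonant too. Then $\phi=\re(\gamma z^M)$, where $\gamma$ is fixed by the requirement $E_\theta=0$ on both faces. The outer fields agree, so $E_\theta$ vanishes on all four faces. Under $\theta\mapsto\theta\pm\pi/2$ its two summands are multiplied by opposite signs. Hence $Y_\theta=0$ at $\alpha$ and at $\beta$, which gives the contradiction $b=0$.

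There remains the case $\omega=\pi/4$, $\tilde\omega=3\pi/4$, $M\in4\Z$. The function $g=\cos M(\theta-\pi/8)$ is an eigenfunction for both wedges. The coefficient $A$ of $r^M\log r\,g$ in $\phi$ is the same for both, and testing \eqref{eq:Y} with $g$ at $r=1$ gives
\[
2MA\,\big(\pi+(q_0-1)\omega/2\big)=(q_0-1)\big[\,gY_\theta\big]_\alpha^\beta .
\]
The right-hand side is the same for $\tilde W$, because $gY_\theta$ changes sign under $\theta\mapsto\theta\pm\pi/2$. Since $\omega\neq\tilde\omega$, both sides vanish. This means $\re b=0$ if $M\in8\Z$, and $\im b=0$ if $M\in4+8\Z$. One of these two choices gives the contradiction $b=0$.

\medskip
{\bf Step 4}: All large $N$ of the given parity are resonant for both wedges.

Now the levels are even and both wedges are right-angled. We may take $W=(0,\pi/2)$ and $\tilde W=(\tilde\alpha,\tilde\alpha+\pi/2)$ with $0<|\tilde\alpha|<\pi/2$. The data \eqref{eq:ab} of $LU$ arise from $(a,b)$ by a real-linear map $\mathcal L_N(\zeta)$, a $4\times4$ matrix of polynomials in $\zeta$. It suffices to show that $\mathcal L_N(0)-\tilde{\mathcal L}_N(0)$ is invertible for arbitrarily large even $N$.

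At $\zeta=0$ the unknowns $a$ and $b$ decouple. The block acting on $b$ is invertible for large $N$, by Lemma \ref{Lem:second}(a) and $I_1\ne\tilde I_1$. For the other block we use $v=H_3$, which solves $\divv(q^{-1}\nabla_Tv)=-\kappa^2v$. Let $r^Nv_0$ be its lowest term and $r^M\log r\,v_1$ its first logarithmic term, $M=N+2$. Then $v_1$ is a combination of $\cos M\theta$ and $q\sin M\theta$, and $2M\int q^{-1}v_1g=-\kappa^2\int v_0g$ for these two functions $g$. Up to a common non-zero factor, $v_0\mapsto v_1$ is therefore given by
\[
\cos N\theta\mapsto A\,q\sin M\theta,\qquad q\sin N\theta\mapsto-A'\cos M\theta,\qquad A=\frac{N+2}{3+q_0},\quad A'=\frac{N}{3+1/q_0}.
\]
Write $v_0=\re(we^{iN\theta})$ outside the wedge, and similarly for $v_1$. For the rotated wedge the map becomes, up to a factor independent of $\tilde\alpha$,
\[
w\mapsto(A+A')e^{-2i\tilde\alpha}w+(A-A')e^{-2i(N+1)\tilde\alpha}\bar w .
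\]
The difference of the two maps is singular only if $(A+A')|\sin\tilde\alpha|=|A-A'|\,|\sin(N+1)\tilde\alpha|$. But $|A-A'|/(A+A')$ has a limit less than $1$, and there are arbitrarily large even $N$ with $N\tilde\alpha$ as close to $\pi\Z$ as we wish. This completes the proof.
\end{proof}

We turn to regular edges, where $U$ is a power series in $x_1,x_2$ on each side. The orders $3$, $4$ and $5$, which occur in the symmetry groups of the Platonic solids, need a separate computation.

Let $\alpha=0$. We split $U$ into four \emph{components}, according to the parity of the levels and the parity under reflection in the bisecting plane. This reflection sends $a$ to $\cos(N\omega)\,\bar a$. So the lowest coefficient $a$ of a non-zero component is real or imaginary, and $a\neq0$ by Lemma \ref{Lem:second}. If $m$ is odd, $\cos N\omega$ is the same for all resonant $N$ of one parity. In that case two of the four symmetry types always have imaginary $a$, and we call them the \emph{imaginary components}.

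\begin{lemma}\label{Lem:345}
Let $e$ be a regular edge of order $m\in\{3,4,5\}$, and let $a$ be the lowest coefficient of a non-zero component. If $m=5$, assume that $a$ is imaginary. Then $P(\zeta)a=0$ for a polynomial $P\ne0$. Moreover
\[
\deg P\le2\ \mbox{ if $m=3$ and $a$ is imaginary},\qquad\deg P\le4\ \mbox{ if }m=4,\qquad\deg P\le10\ \mbox{ if }m=5 .
\]
All coefficients of $U$ lie in $\R[[x_3]]$ if $m=3,4$. The same holds for the imaginary components if $m=5$.
\end{lemma}

\begin{proof}
Put $u=E^--E^+$, $d=q_0E^--E^+$ and $h=\kappa^{-2}(H^--H^+)$. These fields and $H^+$ are divergence free, and
\begin{equation}\label{eq:udh}
\begin{gathered}
\curl u=\kappa^2h,\qquad\curl h=d,\qquad\curl d=(q_0-1)H^++\kappa^2q_0h,\\
(q_0-1)\curl H^+=\kappa^2(d-q_0u).
\end{gathered}
\end{equation}
On both faces $\nu\times u=0$, $\nu\cdot d=0$ and $h=0$. Let $N$ be the lowest level and $M$ the next resonant level of the same parity. Thus $M-N=6,4,10$ for $m=3,4,5$.

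Level $N$ is determined by $a$, by Lemma \ref{Lem:second}. Let $N<n<M$. The divergence and rotation of the transversal fields at level $n$ are known from level $n-2$. Since $n$ is not resonant, the boundary conditions determine $u_T$ and $d_T$. The condition on one face determines $h_T$. The field $H_T^+$ is determined up to $-\nabla_T\im(b_nz^n)$, and the third components follow from their gradients. Finally, the absence of a logarithm in $H_T$ at level $n+2$ fixes $b_nI_1+\bar b_nI_{n+1}$, and hence $b_n$.

All these steps are linear, with coefficients polynomial in $\zeta$ and $\kappa^2$. At level $M$, each of the problems for $u_T$ and $d_T$ has one solvability condition. It has the form $P(\zeta,\kappa)a=0$, and by scaling $P$ is homogeneous of degree $M-N$.

Let $a$ be imaginary. For $\kappa=0$ the recursion gives $d=h=H^+=0$, with $u$ a multiple of $\nabla(\zeta^{-N}J_N(\zeta r)\sin N\theta)$. This $u$ meets its boundary condition at all levels. For general $\kappa$, the field $h$ is therefore divisible by $\kappa^2$. Since $u$ is determined linearly by $a$ and $\kappa^2h$, the condition for $u_T$ is divisible by $\kappa^4$. Its degree in $\zeta$ is thus at most $2$ when $m=3$.

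It remains to show that one of the two conditions is non-trivial, and that the one for $u_T$ is non-trivial if $m$ is odd and $a$ is imaginary. For this we set $\zeta=0$. Then $w=h_3$ and $y=(q_0-1)H_3^+-\kappa^2w$ satisfy $\nabla_Tw=d_T^\perp$, $\nabla_Ty=-\kappa^2q_0u_T^\perp$ and
\[
-\Delta w=\sigma w+y,\qquad-\Delta y=-\varpi w,\qquad\sigma=\kappa^2(1+q_0),\quad\varpi=\kappa^4q_0,
\]
with $w=\partial_\theta y=0$ on the faces. Write $w=\sum r^{\nu_j}w_j(\theta)$ and $y=\sum r^{\nu_j}y_j(\theta)$, where $\nu_j=N+2j$. Put $\eta_j=\nu_j^2$ and $M=\nu_k$. Let $G_j^D$ and $G_j^N$ be the Dirichlet and Neumann inverses of $-\partial_\theta^2-\eta_j$ on $(0,\omega)$, and let $\langle f,g\rangle=\frac12\int_0^\omega fg$. Then
\[
w_j=G_j^D(\sigma w_{j-1}+y_{j-1}),\qquad y_j=-\varpi G_j^Nw_{j-1},\qquad0<j<k .
\]
Up to a factor, $(w_0,y_0)$ is $(\sin N\theta,0)$ for real $a$, and $(0,\cos N\theta)$ for imaginary $a$. The conditions for $u_T$ and $d_T$ are the vanishing of
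\[
X_u=\langle w_{k-1},\cos M\theta\rangle\qquad\mbox{and}\qquad X_d=\langle\sigma w_{k-1}+y_{k-1},\sin M\theta\rangle .
\]

\emph{The case $m=4$.} For real and for imaginary $a$ we find, respectively,
\[
X_u=\frac{\sigma\langle\sin N\theta,\cos M\theta\rangle}{\eta_0-\eta_1},\qquad X_d=\frac{\sigma\langle\cos N\theta,\sin M\theta\rangle}{\eta_2-\eta_1}.
\]
Both are non-zero, because $\cos N\omega\cos M\omega=-1$.

\emph{The case $m=3$, $a$ real.} For $j=1,2$ let $\gamma_j=\cos\nu_j\theta-\cot(j\omega)\sin\nu_j\theta$ and $p_j=\gamma_j'(0)$. Then $G_j^Nw_0=(w_0-N\gamma_j/p_j)/(\eta_0-\eta_j)$, and Green's formula gives
\[
X_d=-\sigma\varpi\Big(\frac{T_1}{\eta_3-\eta_2}-\frac{T_2}{\eta_1-\eta_0}\Big),\qquad
T_j=\langle G_j^Nw_0,\sin M\theta\rangle=\frac{NM}{p_j(\eta_j-\eta_0)(\eta_3-\eta_j)} .
\]
Since $p_1p_2<0$, we have $X_d\ne0$.

\emph{The case $m$ odd, $a$ imaginary.} For $0\le j\le m$ let $\gamma_j=\cos\nu_j\theta+\tan(j\omega)\sin\nu_j\theta$ and $p_j=\gamma_j'(0)=\nu_j\tan j\omega$. All $\gamma_j$ have the same parity about the bisector, and $p_0=p_m=0$. Denote by $\gamma_{ij}$ and $p_{ij}$ the divided differences with respect to the nodes $\eta_i,\dots,\eta_j$, with $\gamma_{ii}=\gamma_i$. We have $G_j^D\gamma_i=(\gamma_j-\gamma_i)/(\eta_j-\eta_i)$ and $\langle\gamma_i,\gamma_j\rangle=(p_j-p_i)/(\eta_j-\eta_i)$. Consequently
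\[
G_j^D\gamma_{i,j-1}=\gamma_{ij},\qquad G_j^N\gamma_{i,j-1}=\gamma_{ij}-\frac{p_{ij}}{p_j}\gamma_j,\qquad\langle\gamma_{i,j-1},\gamma_j\rangle=p_{ij}.
\]
The recursion yields $w_1=\gamma_{01}$, $y_1=0$, $w_2=\sigma\gamma_{02}$ and, if $m=5$,
\[
y_2=-\varpi\Big(\gamma_{02}-\frac{p_{02}}{p_2}\gamma_2\Big),\quad
w_3=(\sigma^2-\varpi)\gamma_{03}+\varpi\frac{p_{02}}{p_2}\gamma_{23},\quad
y_3=-\sigma\varpi\Big(\gamma_{03}-\frac{p_{03}}{p_3}\gamma_3\Big).
\]
For $m=3$ we get $X_u=\sigma p_{03}$, which is non-zero because $p_1p_2<0$. For $m=5$ we get
\begin{equation}\label{eq:five}
X_u/\sigma=(\sigma^2-2\varpi)\,p_{05}+\varpi\frac{p_{02}\,p_{25}}{p_2}+\varpi\frac{p_{03}\,p_{35}}{p_3}.
\end{equation}
Here $\sigma^2-2\varpi>0$. We claim that the three summands are non-zero and have the same sign. Changing $\omega$ to $\pm\omega$ modulo $\pi$ multiplies all $p_j$ by $\pm1$, so two angles suffice.

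For $\omega=2\pi/5$ the signs of $p_1,\dots,p_4$ are $+,-,+,-$. Each $p_{ij}$ in \eqref{eq:five} then has the sign $(-1)^{j+1}$, and all three summands are positive.

For $\omega=\pi/5$ the signs are $+,+,-,-$. Write $p_{ij}=\sum_{l=i}^j(-1)^{j-l}c_l\tan l\omega$. For $l\geq1$ we have $c_l>0$ and
\[
\frac{c_{l+1}}{c_l}=\frac{j-l}{l+1-i}\cdot\frac{\nu_{l+1}^2}{\nu_l^2}\cdot\frac{N+l+i}{N+l+j+1}.
\]
Hence $c_1\le2c_2$ if $i=0$ and $j\ge2$, and $c_4\le3c_3$ if $j=5$ and $i\le3$. On the other hand $\tan2\omega/\tan\omega=\tan3\omega/\tan4\omega=2+\sqrt5>3$. So the summands with $l=2,3$ dominate, and each $p_{ij}$ in \eqref{eq:five} has the sign $(-1)^j$. All three summands of \eqref{eq:five} are negative. Thus $X_u\ne0$ in both cases.

The argument applies to coefficients in any $\R[\zeta]$-module. In $\mathcal N/\R[[x_3]]$ the operator $P(\zeta)$ is invertible, so the components in question vanish there. This is the last assertion.
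\end{proof}

\begin{lemma}\label{Lem:reg}
If $K$ has two non-parallel regular edges, then $E\equiv0$.
\end{lemma}

\begin{proof}
Suppose not. By Lemma \ref{Lem:vertex} there is a least $s$ with $F:=E^s\ne0$. The field $\mathcal H=\curl F=H^{s-1}$ is free of curl and divergence in $\R^3$, so it is the gradient of a harmonic polynomial. Near each face we put
\[
d=q_0F^--F^+,\qquad h=\kappa^{-2}\big((H^{s+1})^--(H^{s+1})^+\big).
\]
Both fields are divergence free, and
\begin{equation}\label{eq:dh}
\curl h=d,\qquad\curl d=(q_0-1)\mathcal H,\qquad h=0\ \mbox{ and }\ \nu\cdot d=0\ \mbox{ on the face}.
\end{equation}
At a regular edge, $d$ and $h$ are analytic and are the same for both faces. Let $\mathcal G$ be the group generated by the reflections in the planes of the faces. Recall that no regular edge has order $2$.

\medskip
{\bf Step 1}: $F^+$ and $F^-$ are polynomials.

Let $e$ be a regular edge, identified with its direction. For large $n$, the field $\partial_e^nh$ is harmonic and divergence free, and it vanishes on both faces. For each face, $\nu\cdot\partial_e^nh$ has zero Cauchy data there and thus vanishes identically. So $\partial_e^nh$ is parallel to $e$. Being divergence free, it is constant along $e$. Hence
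\begin{equation}\label{eq:ne}
\partial_e^nd=0\quad\mbox{near }e\mbox{ for large }n .
\end{equation}
If $e$ has order $3$ or $4$, the claim follows from Lemmas \ref{Lem:345} and \ref{Lem:crit}. Let $e$ have order $5$. By \eqref{eq:ne} and \eqref{eq:T}, $q\,\partial_e^nF$ is the gradient of a harmonic function vanishing on both faces. So $\partial_e^nF$ has only imaginary components. By Lemma \ref{Lem:345} all coefficients of $F$ are polynomials, and the claim follows again.

We may now assume that both regular edges have order greater than $5$. Then
\begin{equation}\label{eq:noorbit}
\mathcal G\mbox{ leaves no non-empty finite set of lines through }0\mbox{ invariant.}
\end{equation}
Indeed, $\mathcal G$ contains rotations of order greater than $5$ about two different axes. These preserve no common line. An invariant finite set of two or more lines would make $\mathcal G$ finite, and a finite group has at most one such axis.

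Let $\mathcal D=\mathcal D(\partial)$ denote a product of derivatives in real directions, applied separately on each side of $\partial K$. By \eqref{eq:ne}, $\mathcal Dd=0$ near one face for some $\mathcal D$. We propagate this property to the next face, across an arbitrary edge $e'$.

For large $n$ we have $\partial_{e'}^{n+1}F=\nabla\phi$ near $e'$, where $\phi=\partial_{e'}^n(e'\cdot F)$ and $\divv(q\nabla\phi)=0$. The function $q_0\phi^--\phi^+$ is harmonic and even across the given face, and it is annihilated by the product of those factors of $\mathcal D$ which are transversal to $e'$. Put the face at $\theta=0$. If $\phi$ had a non-integer level, then by (E1) the lowest non-integer term of $q_0\phi^--\phi^+$ would be $A(x_3)\re z^\lambda$ with $A\ne0$. No product of real transversal derivatives annihilates this term to leading order. So there are no such levels.

By (E2) and (E3), $\phi=\phi_1+\phi_2/q$ with $\phi_1,\phi_2$ harmonic across $e'$. Thus $\partial_{e'}^{n+1}d=(q_0-1)\nabla\phi_1$ near both faces adjacent to $e'$, and $\mathcal D\partial_{e'}^{n+1}d=0$ near the next face.

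Going once around $\partial K$, we obtain a $\mathcal D$, of arbitrarily large degree, such that $q\,\mathcal DF$ is analytic and free of curl and divergence in $\R^3\setminus\{0\}$. Therefore
\[
q\,\mathcal DF=\nabla Q(\partial)|x|^{-1},
\]
where $Q$ is zero or a homogeneous polynomial of degree $\deg\mathcal D-s-2<\deg\mathcal D$. Let $R$ be the reflection in a face. Near this face $F^--F^+$ is the gradient of a harmonic function that is odd under $R$. Applying $\mathcal D(R\partial)\mathcal D(\partial)$, we see that $\mathcal D(R\partial)Q(\partial)|x|^{-1}$ is odd. A homogeneous polynomial annihilates $|x|^{-1}$ exactly when it vanishes on $\mathcal C=\{\xi\in\C^3:\xi\cdot\xi=0\}$. So the rational function $Q/\mathcal D$ on $\mathcal C$ is odd under every such $R$.

If $Q\not\equiv0$ on $\mathcal C$, then $Q/\mathcal D$ has negative degree, and its poles form a non-empty finite $\mathcal G$-invariant subset of the projective conic. Each point of the conic is orthogonal to exactly one real line, so this contradicts \eqref{eq:noorbit}. Hence $\mathcal DF^\pm=0$.

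Finally, let $\mathcal I$ be the ideal of polynomials $P$ for which $P(\partial)F^+$ and $P(\partial)F^-$ are polynomials. It contains $\xi\cdot\xi$ and $\mathcal D(\xi)$. It is $\mathcal G$-invariant: near a face and modulo polynomials, $F^--F^+$ is the gradient of an odd function and, by \eqref{eq:dh}, $d$ is the gradient of an even one. By \eqref{eq:noorbit}, the polynomials $\mathcal D(R\xi)$, $R\in\mathcal G$, have no common zero on the conic. By the Nullstellensatz, $\mathcal I$ contains all monomials of high degree. So $F^\pm$ are polynomials.

\medskip
{\bf Step 2}: $d=0$.

Now $d$ is a single homogeneous polynomial field of degree $s$, tangent to all faces. Put
\[
V=2d-x\times\curl d .
\]
By \eqref{eq:dh}, $V$ is harmonic and divergence free, and $\curl V=(s+3)\curl d$. At a regular edge $e$, the field $h$ solves a Cauchy problem with polynomial data, so it is a homogeneous polynomial of degree $s+1$. Its moment $\Theta=(e\times x)\cdot h$ satisfies
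\[
\Delta\Theta=(e\times x)\cdot\Delta h+2e\cdot\curl h=e\cdot V .
\]
Thus $\Theta$ is biharmonic. Let $\ell_1=0$ and $\ell_2=0$ be the two planes at $e$. On each of them $e\times x$ is normal, $h$ vanishes, and $\nu\cdot h$ vanishes to second order because $\divv h=0$. Hence $\Theta=\ell_1^2\ell_2^2\Theta_0$ with $\Theta_0$ homogeneous of degree $s-2$.

We now use the orthogonality argument of Brelot and Choquet \cite{BC}. On $\s^2$, the function $\Theta$ is a sum of spherical harmonics of degrees $s+2$ and $s$. So $\int_{\s^2}\ell_1^2\ell_2^2\Theta_0^2=\int_{\s^2}\Theta\,\Theta_0=0$, and $\Theta=0$. We conclude that
\begin{equation}\label{eq:eV}
e\cdot V\equiv0\quad\mbox{for every regular edge }e .
\end{equation}

Choose new coordinates in which the two given edges lie in the plane $x_3=0$, the first one on the $x_1$-axis. Then $V=(0,0,g)$ with a homogeneous harmonic polynomial $g(x_1,x_2)$. From $2d=V+x\times\curl V/(s+3)$ we get
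\[
2(s+3)\,d=(x_3\partial_1g,\ x_3\partial_2g,\ 3g).
\]
Suppose that $g\ne0$. Then no face lies in the plane $x_3=0$. At least one plane at the first edge has the form $x_3=\tau x_2$, and tangency gives $3g=\tau^2x_2\partial_2g$. So $g$ is a harmonic monomial divisible by $x_2$. It is thus a multiple of $x_2$ or of $x_1x_2$, and $\tau^2=3$. For such $g$ the field $d$ is not tangent to the plane $x_2=0$.

The two planes at the first edge are therefore $x_3=\pm\sqrt3\,x_2$, and this edge has order $3$. By Lemmas \ref{Lem:345} and \ref{Lem:crit}, all edges of $K$ are regular. By \eqref{eq:eV} they all lie in the plane $x_3=0$. Two consecutive non-parallel edges then bound a face in this plane, a contradiction. Hence $g=0$ and $d=0$.

\medskip
{\bf Step 3}: Conclusion.

Since $d=0$, we have $\mathcal H=0$ and $qF=\nabla\Phi$, where $\Phi\ne0$ is a homogeneous harmonic polynomial of degree $s+1$. By \eqref{eq:T}, $\Phi$ vanishes on all faces. By reflection it vanishes on all mirrors of $\mathcal G$. So $\mathcal G$ is a finite reflection group of rank three.

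If $\mathcal G$ were reducible, one of our two edges would have order $2$. By the classification of finite reflection groups \cite{Hum}, $\mathcal G$ is thus the tetrahedral, octahedral or icosahedral group, with $6$, $9$ or $15$ mirrors. Let $e$ be a regular edge, and use its coordinates with $\alpha=0$. Its order $m$ is $3$, $4$ or $5$, and the number of mirrors not containing $e$ is at least $3$, $5$ or $10$, respectively. The linear forms of these mirrors divide $\Phi$. Hence the lowest term of $\Phi$ at $e$ is a multiple of $x_3^j\im z^N$, where $N\ge3$ is resonant and
\[
j=s+1-N\ \ge\ 3,\ 5,\ 10\qquad\mbox{for }m=3,\ 4,\ 5 .
\]

Consider the component of $U$ containing this term. It is non-zero, and it is imaginary if $m$ is odd. Its lowest level is at most $N$. All terms of $E$ of degree less than $s$ vanish, and so do all terms of $H$ of degree at most $s-1$. By \eqref{eq:ab}, the lowest coefficient $a\ne0$ of the component therefore involves only powers $x_3^\mu$ with $\mu\ge j$.

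By Lemma \ref{Lem:345}, $P(\zeta)a=0$ with $P\ne0$ and $\deg P\le j$. But the highest derivative in $P(\zeta)$ sends the lowest term of $a$ to a non-zero term, which nothing else in $P(\zeta)a$ can cancel. This contradiction proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lem:main}]
(a) On one side all terms are Taylor polynomials. So all edges are regular by Lemma \ref{Lem:crit}(a), and Lemma \ref{Lem:reg} applies.

(b) By unique continuation it suffices to show that one of $E$, $\tilde E$ vanishes. Their terms agree outside $\Gamma$. The convex cone $\Gamma$ is finitely generated, has interior points and contains no line. So it has three linearly independent extreme rays $e_1,e_2,e_3$, and these lie in the closure of $K\triangle\tilde K$. Near each $e_j$, the coefficients $q$ and $\tilde q$ are different functions of the polar angle which agree outside a sector $\Sigma$ of opening less than $\pi$. Hence $e_j$ is an edge of at least one of the cones.

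Suppose that $e_j$ is an edge of one cone only, say of $K$. Near $e_j$ the coefficient $\tilde q$ is then constant or has a flat interface, so the restrictions of the terms of $\tilde E$ extend analytically. On one side of $\partial K$, the terms of $E$ agree with these extensions on an open set, and hence throughout. By Lemma \ref{Lem:crit}(a), $e_j$ is regular. If no $e_j$ is a common edge, two of them are thus regular edges of the same cone, and Lemma \ref{Lem:reg} applies.

Now let $e_1$ be a common edge. By Lemmas \ref{Lem:two} and \ref{Lem:crit}(b), all edges of $K$ and $\tilde K$ that are not parallel to $e_1$ are regular. We are done if $e_2$ and $e_3$ are edges of the same cone. Otherwise, say, $e_2$ is an edge of $K$ and $e_3$ is an edge of $\tilde K$. We are also done if $K$ has an edge parallel to neither $e_1$ nor $e_2$.

In the remaining case $-e_2$ is an edge of $K$, for otherwise both faces at $e_2$ would end at $\pm e_1$ and be coplanar. As $-e_2\notin\Gamma$, it is an edge of $\tilde K$ too. So $\tilde K$ has the non-parallel regular edges $-e_2$ and $e_3$, and $\tilde E\equiv0$ by Lemma \ref{Lem:reg}.
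\end{proof}

\begin{remark}
The proof uses that $q_0$ is positive and that the permeability does not jump. Lemma \ref{Lem:two} also uses that the two scatterers have the same $q_0$. We have not treated absorbing or magnetic bodies, nor the simultaneous recovery of $D$ and $q_0$. It is also essential that $D$ is bounded, since the argument takes place at an extreme point where edges of different directions meet. Infinite cylinders with arbitrary polygonal cross-section are therefore not covered.
\end{remark}

\end{document}
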